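\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vm}{\boldsymbol{m}}
\newcommand{\fhi}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of well-posedness and of the existence of the global attractor
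for a non-isothermal two-phase fluid model in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study a Navier--Stokes--Cahn--Hilliard system coupled with the full internal energy
balance on the two-dimensional torus. Eleuteri, Gatti and Schimperna proved that it is
globally well posed in a class of ``stable solutions'' and has a global attractor.
We give a short proof of both theorems which uses no earlier result on the system.
It rests on the fourth order parabolic equation solved by the chemical potential and on
an entropy inequality for the shifted temperature. The argument also shows that the
attractor exists for every value of the mean velocity and attracts the whole phase
space uniformly.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper deals with the following model for a heat conducting mixture of two
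incompressible fluids on the flat torus $\Omega=\RR^2/\mathbb{Z}^2$:
\begin{align}
 \label{incom} & \dive \vu = 0, \\
 \label{ns} & \vu_t + \vu \cdot \nabla \vu + \nabla p
    = \Delta \vu - \dive ( \nabla \fhi \otimes \nabla \fhi ),\\
 \label{CH1} & \fhi_t + \vu \cdot \nabla \fhi = \Delta \mu, \\
 \label{CH2} & \mu = - \Delta \fhi + F'(\fhi) - \vt, \\
 \label{heat} & \vt_t + \vu \cdot \nabla \vt + \vt ( \fhi_t + \vu \cdot \nabla \fhi )
    - \dive(\kappa(\vt)\nabla \vt) = | \nabla \vu |^2 + | \nabla \mu |^2.
\end{align}
The unknowns are the velocity $\vu$, the pressure $p$, the order parameter $\fhi$, the
chemical potential $\mu$ and the absolute temperature $\vt$. The potential $F$ and the
conductivity $\kappa$ are given. The laws of Thermodynamics bound the right hand side of
\eqref{heat} only in $L^1$, and the coefficients $\vt$ and $\kappa(\vt)$ need not be
bounded. These are the two obstacles to a regularity theory.

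The model is due to Eleuteri, Rocca and Schimperna, who constructed weak solutions in
three dimensions \cite{ERS} and strong solutions in two dimensions \cite{ERS2}.
Starting from the latter result, Eleuteri, Gatti and Schimperna \cite{EGS} found a phase
space $\calV^r$ that is preserved by the evolution. They proved existence and uniqueness
of solutions with values in $\calV^r$, which they called \emph{stable}, and obtained the
global attractor when the velocity has zero mean. For the non-isothermal Cahn--Hilliard
system, Ipocoana and Zafferi \cite{IZ} later simplified the uniqueness argument by first
bounding the temperature in $L^\infty$ through a Moser iteration. Such a bound cannot
hold up to $t=0$ for general data in $\calV^r$, which may be unbounded. Generalized
solutions of \eqref{incom}-\eqref{heat} and weak-strong uniqueness were studied by
Lasarzik \cite{La}.

Our aim is to prove the two theorems of \cite{EGS} directly from the equations. The proof
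is simpler in the following respects.
\begin{itemize}
\item \emph{Existence.} The theorem of \cite{ERS2} is not used. We work with one Galerkin
scheme, with no regularization of the coefficients and no fixed point argument, and all
estimates are rigorous. The heat equation is never tested by $\fhi_t$ as in \cite{ERS2},
and the intermediate $L^p$-estimates of $\vt$ in \cite{EGS} are not needed.
\item \emph{Uniqueness.} We measure the differences of $\vu,\fhi,\mu,\vt$ in $L^2$ and test
each equation by its own unknown. All couplings are then of lower order. The dual norms,
the estimate of the mean temperature, the cross term and the small parameters of
\cite[Sec.~5]{EGS} disappear.
\item \emph{Attractor.} The dissipation is bounded in terms of the conserved quantities
alone, and the uniqueness estimate, applied to time translates, gives smoothing.
This produces a compact absorbing set, with no higher order energy estimates and no
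study of stationary states.
\end{itemize}
Several ingredients are borrowed. From \cite{ERS2} we take the way of passing from the
energy and entropy balances to a bound for $\nabla\mu$, the differentiation of \eqref{CH2}
in time, the use of the primitive $K(\vt)$ of the conductivity, and the idea of a limiting
estimate of $|\nabla\mu|^2$ in $H^{-1}$. We derive that estimate by the frequency splitting
of Brezis and Gallouet \cite{BG}. From \cite{EGS} we take the phase space, the fractional
estimate of $\vu$, and the tests of \eqref{heat} by $K(\vt)_t$ and by negative powers of the
temperature. All of these are proved below in the form in which we need them.

Section~\ref{sec:motiv} contains the assumptions and the form of the system that we use,
and Section~\ref{sec:main} the statements. Existence is proved in Section~\ref{sec:exist}
and uniqueness in Section~\ref{sec:uniq}. The attractor is constructed in
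Section~\ref{sec:att}.

\section{Assumptions and motivation}
\label{sec:motiv}

All functions are periodic. We set $H=L^2(\Omega)$, $V=H^1(\Omega)$, $V'=H^{-1}(\Omega)$,
also for vector-valued functions. The norm and scalar product of $H$ are $\|\cdot\|$ and
$(\cdot,\cdot)$, and $v_\Omega=\io v$ is the mean of $v$. With $A=I-\Delta$, we take
$\|v\|_{H^s}=\|A^{s/2}v\|$. The orthogonal projection onto divergence-free fields is $\PP$.

We use without comment the Poincar\'e--Wirtinger inequality, interpolation between the
spaces $H^s$, the Sobolev embeddings (in particular $V\subset L^p$ for $p<\infty$ and
$L^{4/3}\subset V'$), and the standard two-dimensional inequalities
\begin{equation}\label{prod}
 \|v\|_{L^4}^2\le c\|v\|\|v\|_V,\qquad
 \|v_1v_2\|_V\le c\|v_1\|_V\|v_2\|_{H^2},\qquad
 \|v_1v_2\|_{H^{3/2}}\le c\|v_1\|_{H^{3/2}}\|v_2\|_{H^{3/2}}.
\end{equation}
We also need
\begin{equation}\label{log}
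 \|v\|_{V'}^2\le c\|v\|_{L^1}^2\log N+N^{-1}\|v\|^2
 \qquad\text{for all } v\in H,\ N\ge e.
\end{equation}
To see this, write $\|v\|_{V'}^2=\sum_{k\in\mathbb{Z}^2}\lambda_k^{-1}|\hat v_k|^2$ with
$\lambda_k=1+4\pi^2|k|^2$. Then use $|\hat v_k|\le\|v\|_{L^1}$ where $\lambda_k\le N$ and
Parseval's identity where $\lambda_k>N$.

Our assumptions are
\begin{align}
 \label{hpF}\tag{F}
 & F\in C^3(\RR),\qquad \inf F>-\infty,\qquad
   |F'''(s)|\le c_F(1+|s|^{p_F-1})\quad\text{for some } c_F\ge0,\ p_F\ge1,\\
 \label{hpK}\tag{K}
 & \kappa(s)=1+|s|^q\quad\text{for some } q\ge2.
\end{align}
They follow from assumptions (F1)-(F3) and (K1) of \cite{EGS}, where $F$ is in addition
coercive and $\lambda$-convex. We have defined $\kappa$ on all of $\RR$ because the
approximate temperatures may change sign. Let
\[
 K(s)=\int_0^s\kappa,\qquad J(s)=\int_0^sK,\qquad \beta=K^{-1}.
\]
Comparing powers, and using $q\ge2$, we get
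\begin{equation}\label{powers}
 J\ge0,\qquad s^4+|K(s)|\le c(1+J(s)),\qquad \kappa(s)(1+s^2)\le c(1+K(s)^2).
\end{equation}
Moreover $\beta\in C^2(\RR)$, $0<\beta'\le1$, and $\beta''=-(\kappa'/\kappa^3)\circ\beta$ is
bounded. Hence \eqref{prod} and \eqref{hpF} give
\begin{align}
 \label{beta}
 &\|\beta(v)\|_V\le\|v\|_V, && \|\beta(v)\|_{H^2}\le c(1+\|v\|_V)\|v\|_{H^2},\\
 \label{Fbound}
 &\|F'(v)\|+\|F''(v)\|_{L^4}\le Q(\|v\|_V), && \|F'(v)\|_{H^2}\le Q(\|v\|_{H^2}).
\end{align}
Throughout, $r\in(0,1/2]$ is fixed. The letter $c$ denotes constants, and $Q$ functions
increasing in each argument, that depend only on $F$, $q$ and $r$.

The phase space of \cite{EGS} is
\[
 \calV^r=\big\{z=(\vu,\fhi,\vt):\ \vu\in H^{1+r},\ \dive\vu=0,\ \fhi\in H^3,\
 \vt>0\text{ a.e.},\ K(\vt)\in V,\ 1/\vt\in L^1\big\},
\]
with the distance
\[
 \dist_{\calV^r}(z_1,z_2)=\|\vu_1-\vu_2\|_{H^{1+r}}+\|\fhi_1-\fhi_2\|_{H^3}
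 +\|K(\vt_1)-K(\vt_2)\|_V+\|1/\vt_1-1/\vt_2\|_{L^1}.
\]
The further conditions $\vt\in V$ and $\log\vt\in L^1$ listed there are automatic.
The total energy is
\[
 \calE(z)=\io\Big(\frac12|\vu|^2+\frac12|\nabla\fhi|^2+F(\fhi)+\vt\Big).
\]

We now rewrite the system. With the abbreviations
\begin{equation}\label{abbr}
\begin{gathered}
 w=K(\vt),\qquad \sigma=\vu\otimes\vu+\nabla\fhi\otimes\nabla\fhi,\qquad
 a=\vu\cdot\nabla\fhi,\qquad f=F''(\fhi)\fhi_t,\\
 g=|\nabla\vu|^2+|\nabla\mu|^2,\qquad b=g-\vt\Delta\mu-\vu\cdot\nabla\vt,
\end{gathered}
\end{equation}
equations \eqref{ns}, \eqref{CH1} and \eqref{heat} are equivalent to
\begin{equation}\label{sys}
 \vu_t-\Delta\vu=-\PP\dive\sigma,\qquad \fhi_t=\Delta\mu-a,\qquad \vt_t-\Delta w=b.
\end{equation}
Differentiating \eqref{CH2} in time and inserting \eqref{sys}, we find
\begin{equation}\label{mueq}
 \mu_t+\Delta^2\mu=\Delta(a-w)+f-b.
\end{equation}
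This equation is our main tool. It is of fourth order in $\mu$ and only of second order
in $w$, so its dissipation absorbs the coupling with the temperature and no cancellation
between \eqref{mueq} and the heat equation is needed.

The estimates are organized around the two quantities
\begin{equation}\label{LG}
 \Lambda=1+\|\vu\|_V^2+\|\fhi\|_{H^3}^2+\|\mu\|_V^2+\|\vt\|_V^2,\qquad
 \Gamma=\Lambda+\|\vu\|_{H^{1+r}}^2+\|w\|_V^2.
\end{equation}
We show that $\int_0^T\Lambda$ is bounded for exact solutions (Lemma~\ref{lem:phys}), and
that it controls all higher norms of Galerkin solutions (Lemma~\ref{lem:gal}). A stopping
time argument joins the two facts.

\section{Main results}
\label{sec:main}

The first result is \cite[Theorem~3.1]{EGS} (we use the numbering of the 2017 preprint).

\begin{theorem}\label{thm:main}
Assume \eqref{hpF} and \eqref{hpK}. For every $T>0$ and
$z_0=(\vu_0,\fhi_0,\vt_0)\in\calV^r$ there is exactly one \emph{stable solution}, that is,
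one quadruple $(\vu,\fhi,\mu,\vt)$ such that
\begin{align}
 \label{r1} &\vu\in H^1(0,T;H^r)\cap L^\infty(0,T;H^{1+r})\cap L^2(0,T;H^{2+r}),\\
 \label{r2} &\fhi\in W^{1,\infty}(0,T;V')\cap H^1(0,T;V)\cap L^\infty(0,T;H^3),\\
 \label{r3} &\mu\in H^1(0,T;V')\cap L^\infty(0,T;V)\cap L^2(0,T;H^3),\\
 \label{r4} &\vt\in H^1(0,T;H),\qquad \vt,\,K(\vt)\in L^\infty(0,T;V)\cap L^2(0,T;H^2),\\
 \label{r5} &\vt>0\ \text{a.e.},\qquad 1/\vt\in L^\infty(0,T;L^1),
\end{align}
equations \eqref{incom}-\eqref{heat} hold a.e.\ in $(0,T)\times\Omega$ for a suitable
pressure, and $(\vu,\fhi,\vt)|_{t=0}=z_0$.
\end{theorem}

\begin{remark}\label{rem:sol}
We call \emph{solution} a quadruple with all these properties except possibly \eqref{r5},
and we write $\calN(0,T)$ for the sum of the norms in \eqref{r1}-\eqref{r4}. The four
components of a solution are continuous in time with values in $H$. By weak lower
semicontinuity, a bound for their Sobolev norms, or for those of $K(\vt)$, that holds
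a.e.\ in a time interval therefore holds at every point of its closure.
\end{remark}

Let $S(t)z_0=z(t)=(\vu(t),\fhi(t),\vt(t))$. For $\vm\in\RR^2$ and $m,M,R\in\RR$ we consider
\[
 \calX=\calV^{r,R}_{\vm,m,M}=\big\{z\in\calV^r:\ \vu_\Omega=\vm,\ \fhi_\Omega=m,\
 \calE(z)=M,\ (-\log\vt)_\Omega\le R\big\},
\]
and we suppose that this set is not empty.

\begin{theorem}\label{thm:att}
Assume \eqref{hpF} and \eqref{hpK}. Then $S(t)$ is a semigroup on $\calX$ and has a global
attractor. More precisely, there is a compact set $\calA\subset\calX$ such that
$S(t)\calA=\calA$ for all $t\ge0$ and
\begin{equation}\label{attr}
 \lim_{t\to\infty}\ \sup_{z_0\in\calX}\ \inf_{z\in\calA}\dist_{\calV^r}(S(t)z_0,z)=0.
\end{equation}
\end{theorem}

\noindent
This contains \cite[Theorem~3.5]{EGS}, where $\vm=\boldsymbol{0}$ and the supremum is
taken over bounded subsets of $\calX$.

\section{Proof of Theorem \ref{thm:main} part I: existence}
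\label{sec:exist}

\subsection{Energy and entropy}

\begin{lemma}\label{lem:phys}
Every solution on $(0,T)$ with $z_0\in\calV^r$ is stable, and $z(t)\in\calV^r$ for all
$t\in[0,T]$. The quantities $\vu_\Omega$, $m=\fhi_\Omega$ and $M=\calE(z)$ are constant in
time, and
\begin{equation}\label{diss}
 \int_0^T\Lambda\le c_{m,M}(1+T),\qquad\text{where } c_{m,M}=Q(|m|,|M|).
\end{equation}
Moreover, $t\mapsto\io\vt(t)^{-2}\in(0,\infty]$ is nonincreasing, and
\begin{equation}\label{entropy}
 -\io\log\vt(t)+\frac12\int_0^t\|\nabla\log\vt\|^2\le-\io\log\vt_0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{r4} we may test the heat equation by Lipschitz functions of $\vt$. The transport
term then vanishes by \eqref{incom}. Testing by $\eta=\min\{\vt,0\}$ and using $g\ge0$, we get
\[
 \frac12\ddt\|\eta\|^2+\|\nabla\eta\|^2\le-\io\eta^2\Delta\mu
 \le c\|\Delta\mu\|\|\eta\|\|\eta\|_V
 \le\|\nabla\eta\|^2+c(1+\|\Delta\mu\|^2)\|\eta\|^2.
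\]
Since $\eta(0)=0$, Gronwall's lemma gives $\vt\ge0$.

Let now $\rho=\vt+\eps$ with $\eps\in(0,1]$, and let $\alpha\in\{1,2,3\}$. Set
$h_1(s)=-\log s$, $h_2(s)=s^{-1}$, $h_3(s)=s^{-2}/2$. We test by
$h_\alpha'(\rho)=-\rho^{-\alpha}$ and integrate by parts the term with $\Delta\mu$. As
$g\ge|\nabla\mu|^2$, we obtain
\begin{align*}
 \ddt\io h_\alpha(\rho)+\alpha\io\frac{\kappa(\vt)}{\rho^{\alpha+1}}|\nabla\vt|^2
 &=-\io\frac1{\rho^{\alpha}}
   \Big[g+\Big(1-\frac{\alpha\vt}{\rho}\Big)\nabla\vt\cdot\nabla\mu\Big]\\
 &\le\frac14\io\frac1{\rho^{\alpha}}\Big(1-\frac{\alpha\vt}{\rho}\Big)^2|\nabla\vt|^2.
\end{align*}
For our three values of $\alpha$ we have $(1-\alpha\vt/\rho)^2\le2\alpha-1$. Also
$\rho\le1+\vt\le2\kappa(\vt)$. Therefore
\begin{equation}\label{shift}
 \ddt\io h_\alpha(\vt+\eps)
 +\frac12\io\frac{\kappa(\vt)}{(\vt+\eps)^{\alpha+1}}|\nabla\vt|^2\le0.
\end{equation}
We integrate in time and let $\eps\searrow0$, using monotone convergence and weak lower
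semicontinuity. The case $\alpha=2$ gives $\|1/\vt(t)\|_{L^1}\le\|1/\vt_0\|_{L^1}$, whence
\eqref{r5} and, by Remark~\ref{rem:sol}, $z(t)\in\calV^r$. The cases $\alpha=3$ and
$\alpha=1$ give the last two assertions.

Integrating \eqref{sys} over $\Omega$, we see that $\vu_\Omega$ and $\fhi_\Omega$ are constant
and that
\begin{equation}\label{bmean}
 \ddt\io\vt=b_\Omega=\|\nabla\vu\|^2+\|\nabla\mu\|^2+(\nabla\vt,\nabla\mu).
\end{equation}
Next we test \eqref{ns} by $\vu$ and \eqref{CH1} by $\mu+\vt=-\Delta\fhi+F'(\fhi)$. In the
sum the terms $(\vu\cdot\nabla\fhi,\Delta\fhi)$ cancel, and we get
$\ddt(\calE-\vt_\Omega)=-b_\Omega$. So $\calE$ is constant. Since $\vt\ge0$ and $F$ is bounded
below, it follows from this, \eqref{CH2} and \eqref{Fbound} that
\begin{equation}\label{energy}
 \|\vu\|+\|\fhi\|_V+\vt_\Omega+|\mu_\Omega|\le c_{m,M}.
\end{equation}
Now we take $\alpha=1$ and $\eps=1$ in \eqref{shift}. Since $(1+\vt)^2\le4\kappa(\vt)$,
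\[
 \frac18\int_0^T\|\nabla\vt\|^2\le\io\log(1+\vt(T))\le\io\vt(T)\le c_{m,M}.
\]
Then \eqref{bmean} and Young's inequality give
$\int_0^T(\|\nabla\vu\|^2+\|\nabla\mu\|^2)\le c_{m,M}$. Finally, by \eqref{CH2},
\[
 \|\nabla\Delta\fhi\|\le\|\nabla\mu\|+\|\nabla\vt\|+\|F''(\fhi)\|_{L^4}\|\nabla\fhi\|_{L^4}
 \le\|\nabla\mu\|+\|\nabla\vt\|+c_{m,M}\|\fhi\|_{H^3}^{1/2}.
\]
Hence $\|\fhi\|_{H^3}\le c_{m,M}(1+\|\nabla\mu\|+\|\nabla\vt\|)$. With \eqref{energy}, these
bounds prove \eqref{diss}.
\end{proof}

\subsection{Galerkin scheme and a priori estimates}

Let $P_n$ be the orthogonal projection onto the space $E_n$ of real trigonometric
polynomials with frequencies $|k|\le n$. It commutes with derivatives and with $\PP$, and
it is a contraction in every $H^s$. We discretize $w$ instead of $\vt$, so that $w$ and
$w_t$ are admissible test functions. Omitting the index $n$, we look for $\vu,\fhi,w$ with
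components in $E_n$ and $\dive\vu=0$ such that
\begin{gather}
 \label{gal1}
 \vu_t-\Delta\vu=-P_n\PP\dive\sigma,\qquad \fhi_t=\Delta\mu-P_na,\qquad
 P_n\vt_t-\Delta w=P_nb,\\
 \label{gal2}
 \vt:=\beta(w),\qquad \mu:=-\Delta\fhi+P_n(F'(\fhi)-\vt),
\end{gather}
with the notation \eqref{abbr} and the initial values $P_n\vu_0$, $P_n\fhi_0$,
$P_nK(\vt_0)$. The map $v\mapsto P_n(\beta'(w)v)$ is positive definite on $E_n$. Hence
\eqref{gal1} can be solved for $(\vu_t,\fhi_t,w_t)$, and it is a system of ordinary
differential equations with locally Lipschitz right hand side. Its solution exists as long
as $\Gamma$ stays bounded. As in \eqref{mueq},
\begin{equation}\label{gal3}
 \mu_t+\Delta^2\mu=P_n(\Delta a+f-b)-\Delta w.
\end{equation}

\begin{lemma}\label{lem:gal}
If a solution of \eqref{gal1}-\eqref{gal2} on $[0,T)$ satisfies $\int_0^T\Lambda\le L$,
then, uniformly in $n$,
\begin{align}
 \label{est1} &\int_0^T\Gamma\le Q(L,\Lambda(0)),\\
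 \label{est2} &\calN(0,T)+\|\fhi\|_{L^2(0,T;H^4)}\le Q(L,\Gamma(0)).
\end{align}
\end{lemma}

\begin{proof}
Note that $T\le L$. We write $C$ for constants of the form $Q(L,\Lambda(0))$ in the first
two steps, and of the form $Q(L,\Gamma(0))$ in the last two.

\smallskip\noindent
$\bullet$ \textsc{Step 1: $\fhi$ and $\vu$ in $V$.}
Testing the equation for $\fhi$ by $A\fhi$, we have
\[
 \frac12\ddt\|\fhi\|_V^2\le\|\nabla\mu\|\|\fhi\|_{H^3}
 +\|\vu\|_{L^4}\|\nabla\fhi\|\|A\fhi\|_{L^4}\le c\Lambda(1+\|\fhi\|_V^2).
\]
Hence $\|\fhi\|_V\le C$, and consequently
\[
 \|\dive(\nabla\fhi\otimes\nabla\fhi)\|\le c\|\nabla\fhi\|_{L^4}\|\nabla^2\fhi\|_{L^4}
 \le c\|\fhi\|_V\|\fhi\|_{H^3}\le C\Lambda^{1/2}.
\]
We recall the classical identity
$(\vu\cdot\nabla\vu,A\vu)=\io\tr\big((\nabla\vu)^2(\nabla\vu)^{\top}\big)=0$, which holds because
the square of a trace-free $2\times2$ matrix is a multiple of the identity. Testing the
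equation for $\vu$ by $A\vu$ thus gives $\ddt\|\vu\|_V^2+\|\vu\|_{H^2}^2\le C\Lambda$. Therefore
\begin{equation}\label{step1}
 \sup_{[0,T)}\big(\|\fhi\|_V+\|\vu\|_V\big)+\int_0^T\|\vu\|_{H^2}^2\le C.
\end{equation}

\noindent
$\bullet$ \textsc{Step 2: $\mu$ in $V$.}
Set
\[
 Y=e+\|\mu\|_V^2+10\io J(\vt).
\]
By \eqref{powers}, $\|\vt\|_{L^4}^4+|w_\Omega|\le cY$. The formula for $b_\Omega$ in
\eqref{bmean} still holds, so $|b_\Omega|\le c\Lambda$. We test \eqref{gal3} by $A\mu$, using
$2\|\Delta\mu\|_V^2\ge\|\mu\|_{H^3}^2-2\|\mu\|_V^2$. We also test the heat equation by $w$, using
$(b,w)=(b,w-w_\Omega)+b_\Omega w_\Omega$. By Young's inequality,
\begin{align*}
 \ddt\|\mu\|_V^2+\frac12\|\mu\|_{H^3}^2
   &\le2\|\mu\|_V^2+4\|\Delta a+f-b\|_{V'}^2+4\|\nabla w\|^2,\\
 \ddt\io J(\vt)+\frac12\|\nabla w\|^2&\le c\|b\|_{V'}^2+c\Lambda Y.
\end{align*}
Adding ten times the second inequality to the first, we obtain
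\begin{equation}\label{Y1}
 Y'+\frac12\|\mu\|_{H^3}^2+\|\nabla w\|^2
 \le c\big(\|a\|_V^2+\|f\|_{V'}^2+\|b\|_{V'}^2+\Lambda Y\big).
\end{equation}
By \eqref{prod}, \eqref{Fbound} and \eqref{step1},
\begin{gather*}
 \|a\|_V+\|\vu\cdot\nabla\vt\|_{L^{4/3}}\le C\Lambda^{1/2},\qquad
 \big\||\nabla\vu|^2\big\|\le C\|\vu\|_{H^2},\\
 \|f\|_{L^{4/3}}\le C\|\fhi_t\|\le C\big(\|\Delta\mu\|+\Lambda^{1/2}\big),\qquad
 \|\vt\Delta\mu\|_{L^{4/3}}\le cY^{1/4}\|\Delta\mu\|.
\end{gather*}
For the remaining term of $b$ we use \eqref{log} with $N=Y$:
\[
 \big\||\nabla\mu|^2\big\|_{V'}^2\le c\|\nabla\mu\|^4\log Y+Y^{-1}\|\nabla\mu\|_{L^4}^4
 \le c\Lambda Y\log Y+c\|\mu\|_{H^2}^2.
\]
Hence the right hand side of \eqref{Y1} is at most
\begin{equation}\label{Y2}
 C\big(\|\vu\|_{H^2}^2+\Lambda Y\log Y+Y^{1/2}\|\mu\|_{H^2}^2\big).
\end{equation}
Since $Y^{1/2}\|\mu\|_{H^2}^2\le(\Lambda Y)^{1/2}\|\mu\|_{H^3}$, we arrive at
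\begin{equation}\label{Y3}
 Y'+\frac14\|\mu\|_{H^3}^2+\|\nabla w\|^2\le C\big(\Lambda+\|\vu\|_{H^2}^2\big)Y\log Y.
\end{equation}
Thus $(\log\log Y)'\le C(\Lambda+\|\vu\|_{H^2}^2)$. As $V\subset L^{q+2}$, we have $Y(0)\le C$,
and so $Y\le C$. Then \eqref{gal2} gives $\|\fhi\|_{H^2}\le C$. Integrating \eqref{Y3}, and then
estimating $\fhi_t$ and $\mu_t$ from their equations by means of \eqref{Y2}, we get
\begin{equation}\label{step2}
 \sup_{[0,T)}\big(\|\mu\|_V+\|\fhi\|_{H^2}+|w_\Omega|\big)
 +\int_0^T\big(\|\mu\|_{H^3}^2+\|w\|_V^2+\|\fhi_t\|_V^2+\|\mu_t\|_{V'}^2\big)\le C.
\end{equation}
Together with \eqref{step1}, this proves \eqref{est1}.

\smallskip\noindent
$\bullet$ \textsc{Step 3: $\vu$ in $H^{1+r}$.}
Since $r\le1/2$, the last inequality in \eqref{prod} and interpolation give
\[
 \|\dive\sigma\|_{H^r}\le c\big(\|\vu\|_V\|\vu\|_{H^2}+\|\fhi\|_{H^2}\|\fhi\|_{H^3}\big),
\]
and the right hand side is bounded in $L^2(0,T)$. Testing by $A^{1+r}\vu$, we have
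\[
 \ddt\|\vu\|_{H^{1+r}}^2+\|\vu\|_{H^{2+r}}^2\le2\|\vu\|_{H^{1+r}}^2+\|\dive\sigma\|_{H^r}^2.
\]
This and the equation for $\vu$ bound all the norms in \eqref{r1}. In particular
$\|\vu\|_{L^\infty}\le C$. By interpolation, $\nabla\vu$ and $\nabla\mu$ are bounded in
$L^4(0,T;H^{1/2+r})$. Since $H^{1/2+r}\subset L^{4/(1-r)}$, we conclude that
\begin{equation}\label{step3}
 \int_0^T\|g\|_{L^{2/(1-r)}}^2\le C.
\end{equation}

\noindent
$\bullet$ \textsc{Step 4: $w$ in $V$.}
We test the heat equation by $w_t=\kappa\vt_t$, where $\kappa=\kappa(\vt)$. Using
$\kappa|\nabla\vt|^2\le|\nabla w|^2$, the last inequality in \eqref{powers} and
$|w_\Omega|\le C$, we obtain
\begin{align*}
 \ddt\|\nabla w\|^2+\io\kappa\vt_t^2\le\io\kappa b^2
 &\le3\Big(\|\kappa\|_{L^{1/r}}\|g\|_{L^{2/(1-r)}}^2+\|\kappa\vt^2\|\|\Delta\mu\|_{L^4}^2
   +\|\vu\|_{L^\infty}^2\|\nabla w\|^2\Big)\\
 &\le C\big(\|g\|_{L^{2/(1-r)}}^2+\|\mu\|_{H^3}^2+1\big)\big(1+\|\nabla w\|^2\big).
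\end{align*}
By \eqref{step2}, \eqref{step3} and Gronwall's lemma, $w$ is bounded in $L^\infty(0,T;V)$.
The same chain of inequalities then bounds $\vt_t$ and $b$, hence $\Delta w=P_n(\vt_t-b)$, in
$L^2(0,T;H)$. In view of \eqref{beta}, all the norms in \eqref{r4} are bounded. Finally,
\eqref{gal2} and \eqref{Fbound} bound $\fhi$ in $L^\infty(0,T;H^3)\cap L^2(0,T;H^4)$, and
$\|\fhi_t\|_{V'}\le\|\mu\|_V+\|a\|\le C$. This proves \eqref{est2}.
\end{proof}

\subsection{Passage to the limit}
\label{sub:limit}

We restore the index $n$. The maps $\beta:V\to V$ and $F':H^3\to V$ are continuous, so
$\Lambda_n(0)$ and $\Gamma_n(0)$ tend to the values $\Lambda(0)$ and $\Gamma(0)$ determined by
$z_0$. Fix $T>0$ and let
\begin{equation}\label{L}
 L=c_{m,M}(1+T)+1,
\end{equation}
with the constant of \eqref{diss}. Let $T_n$ be the supremum of the times $t\le T$ up to
which the $n$-th approximation exists and satisfies $\int_0^t\Lambda_n\le L$. By
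\eqref{est2}, $\Lambda_n\le\Gamma_n\le C_*$ on $[0,T_n)$, with $C_*$ independent of $n$. So the
approximation extends beyond $T_n$, and either $T_n=T$ or $\int_0^{T_n}\Lambda_n=L$.

Suppose that $0<\tau\le T_n$ along a subsequence. By the Aubin--Lions lemma \cite{Si}, a
bounded subset of $L^2(0,\tau;H^{s+1})\cap H^1(0,\tau;V')$, $s\ge0$, is relatively compact in
$L^2(0,\tau;H^s)$. Hence a further subsequence converges weakly-$*$ in the spaces of
\eqref{est2}, almost everywhere, and in the strong sense
\begin{equation}\label{strong}
 (\vu_n,\fhi_n,\mu_n,\vt_n)\to(\vu,\fhi,\mu,\vt)\quad\text{in }
 L^2(0,\tau;V\times H^3\times H^2\times V).
\end{equation}
Pointwise convergence identifies the weak limits of $w_n=K(\vt_n)$ and $F'(\fhi_n)$ as
$K(\vt)$ and $F'(\fhi)$. By \eqref{strong}, the quadratic terms $\sigma_n,a_n,b_n$ converge to
$\sigma,a,b$ in $L^1((0,\tau)\times\Omega)$. Testing \eqref{gal1}-\eqref{gal2} by a fixed
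trigonometric polynomial, we obtain \eqref{sys} and \eqref{CH2} in the limit. The initial
conditions are preserved by weak convergence in $H^1(0,\tau;H)$. So the limit is a solution
on $(0,\tau)$. By Lemma~\ref{lem:phys} it is stable, and by \eqref{strong} and \eqref{diss}
\begin{equation}\label{limL}
 \lim_{n\to\infty}\int_0^\tau\Lambda_n=\int_0^\tau\Lambda\le L-1.
\end{equation}

It remains to show that we can take $\tau=T$. Otherwise $\int_0^{T_n}\Lambda_n=L$ for all
large $n$, and along a subsequence $T_n\to T_*\ge L/C_*$. For every $\tau\in(0,T_*)$,
\eqref{limL} then gives $L\le L-1+C_*(T_*-\tau)$, which is false for $\tau$ close to $T_*$.

We have thus found a stable solution on $(0,T)$. By lower semicontinuity it satisfies
\eqref{est1} and \eqref{est2}, with $L$ given by \eqref{L}. \qed

\section{Proof of Theorem \ref{thm:main} part II: uniqueness}
\label{sec:uniq}

Let $(\vu_i,\fhi_i,\mu_i,\vt_i)$, $i=1,2$, be two stable solutions on $(0,T)$, possibly with
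different data. In this section a letter without index denotes a difference:
$\vu=\vu_1-\vu_2$, $w=w_1-w_2$, $b=b_1-b_2$, and so on for all the quantities in \eqref{abbr}.
By linearity, the differences satisfy \eqref{sys} and, in $L^2(0,T;V')$, \eqref{mueq}. We set
\begin{gather*}
 Z=\|\vu\|^2+\|\fhi\|^2+\|\mu\|^2+\|\vt\|^2,\qquad
 D=Z+\|\nabla\vu\|^2+\|\Delta\mu\|^2+\|\nabla\vt\|^2,\\
 G=1+\sum_{i=1,2}\big(\|\nabla\vu_i\|_{L^4}+\|\mu_i\|_{H^2}+\|\nabla w_i\|_{L^4}\big).
\end{gather*}
The constants $C$ now depend on upper bounds for $T$ and for the two norms $\calN(0,T)$.
By \eqref{prod} and interpolation, $\int_0^TG^4\le C$.

\begin{lemma}\label{lem:diff}
Almost everywhere in $(0,T)$,
\begin{equation}\label{diff}
 Z'+D\le CG^4Z.
\end{equation}
\end{lemma}

\begin{proof}
Uniformly in time, $\vu_i$, $\fhi_i$ and $\nabla\fhi_i$ are bounded in $L^\infty$, while $\vt_i$
is bounded in $V$ and $\kappa(\vt_i)$ in $L^4$. From \eqref{CH2} and \eqref{prod} we get
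\begin{equation}\label{d1}
 \|\fhi\|_{H^2}\le CZ^{1/2},\qquad
 \|\vu\|_{L^4}+\|\mu\|_{L^4}+\|\vt\|_{L^4}\le cZ^{1/4}D^{1/4}.
\end{equation}
Hence $\|\sigma\|+\|a\|\le CZ^{1/2}$ and $\|\fhi_t\|\le CD^{1/2}$. Since $F''$ is locally
Lipschitz, H\"older's inequality also gives
\begin{align*}
 \|w\|&\le\|\kappa(\vt_1)+\kappa(\vt_2)\|_{L^4}\|\vt\|_{L^4}\le CZ^{1/4}D^{1/4},\\
 \|f\|&\le C\|\fhi_t\|+C\|\fhi\|_{L^\infty}\|\partial_t\fhi_2\|\le CGD^{1/2},\\
 \|b\|_{L^{4/3}}&\le cG\big(\|\nabla\vu\|+\|\nabla\mu\|\big)
   +\|\vt_1\|_{L^4}\|\Delta\mu\|+\|\vt\|_{L^4}\|\Delta\mu_2\|\\
 &\qquad+\|\vu_1\|_{L^4}\|\nabla\vt\|+\|\vu\|_{L^4}\|\nabla\vt_2\|\le CGD^{1/2}.
\end{align*}
The heat flux is treated pointwise. Where $\vt_1\ge\vt_2$, we write
\[
 \nabla w=\kappa(\vt_2)\nabla\vt+\big(\kappa(\vt_1)-\kappa(\vt_2)\big)\nabla\vt_1,\qquad
 0\le\kappa(\vt_1)-\kappa(\vt_2)\le q\vt_1^{q-1}\vt\le q\kappa(\vt_1)\vt.
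\]
Elsewhere we exchange the indices. Since $\kappa(\vt_i)\nabla\vt_i=\nabla w_i$, in both cases
\begin{equation}\label{flux}
 \nabla w\cdot\nabla\vt\ge|\nabla\vt|^2-q\big(|\nabla w_1|+|\nabla w_2|\big)|\vt||\nabla\vt|.
\end{equation}
Now we test the equations \eqref{sys} by $\vu$, $\fhi$, $\vt$ respectively, test \eqref{mueq}
by $\mu$, and add. With \eqref{flux}, this yields
\[
 \frac12Z'+D\le Z+(\sigma,\nabla\vu)+(\fhi_t,\fhi)+(a-w,\Delta\mu)+(f,\mu)+(b,\vt-\mu)
 +qG\|\vt\|_{L^4}\|\nabla\vt\|.
\]
By the above bounds and $Z\le D$, every term on the right is at most $CGZ^{1/4}D^{3/4}$.
Young's inequality gives \eqref{diff}.
\end{proof}

\noindent
By Gronwall's lemma,
\begin{equation}\label{lip}
 Z(t)\le CZ(0)\qquad\text{for all } t\in[0,T].
\end{equation}
If the initial data coincide, then $\mu(0)=0$ by \eqref{CH2}, so that $Z(0)=0$ and $Z\equiv0$.
This completes the proof of Theorem~\ref{thm:main}. \qed

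\section{Proof of Theorem \ref{thm:att}}
\label{sec:att}

By Theorem~\ref{thm:main} and Lemma~\ref{lem:phys}, $S(t)$ is a semigroup on $\calV^r$ and
$S(t)\calX\subset\calX$. By uniqueness, a trajectory restarted at any time is the solution
built in Subsection~\ref{sub:limit}. So \eqref{est1} and \eqref{est2} hold from any initial
time, with $L$ given by \eqref{L}. In this section the constants $C$ depend on $m$, $M$ and
$R$, but not on $z_0\in\calX$.

\subsection{A compact absorbing set}

\begin{lemma}\label{lem:abs}
There is $C_0$ such that the set
\[
 \calB=\big\{z\in\calX:\ \|\vu\|_{H^2}+\|\fhi\|_{H^4}+\|K(\vt)\|_{H^2}+\|1/\vt\|\le C_0\big\}
\]
contains $S(t)\calX$ for all $t\ge3$. Moreover, $\calB$ is compact in $\calV^r$.
\end{lemma}

\begin{proof}
Since $\calX$ is positively invariant, it suffices to consider $t=3$. Let $z_0\in\calX$.

\smallskip\noindent
$\bullet$ \textsc{Uniform bounds.}
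By \eqref{diss} there is $s_1\in(0,1)$ with $\Lambda(s_1)\le C$. By \eqref{est1}, applied on
$(s_1,2)$, there is $s_2\in(1,2)$ with $\Gamma(s_2)\le C$. By \eqref{est2}, applied on
$(s_2,5)$, we then have $\calN(2,5)\le C$.

\smallskip\noindent
$\bullet$ \textsc{Smoothing.}
Let $U=(\vu,\fhi,\mu,\vt)$ and $\delta\in(0,1)$. We apply Lemma~\ref{lem:diff} on $(2,4)$ to
the solutions $U(\cdot+\delta)$ and $U$, whose difference we call $U^\delta$. By interpolation
and \eqref{d1},
\[
 Z\le\|U^\delta\|_{V'}\|U^\delta\|_V\le C\|U^\delta\|_{V'}D^{1/2}.
\]
Hence $y=(t-2)^2Z$ satisfies
\[
 y'\le CG^4y+2(t-2)Z-(t-2)^2D\le CG^4y+C\|U^\delta\|_{V'}^2.
\]
Since $y(2)=0$ and $\int_2^4\|U^\delta\|_{V'}^2\le\delta^2\int_2^5\|U_t\|_{V'}^2\le C\delta^2$,
Gronwall's lemma gives $Z\le C\delta^2$ on $(3,4)$. Letting $\delta\searrow0$, we find
\[
 \|\vu_t\|+\|\fhi_t\|+\|\vt_t\|\le C\qquad\text{a.e.\ in }(3,4).
\]
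At these times we read \eqref{sys} as three elliptic equations. As
$\|\dive\sigma\|+\|a\|\le C$, the first two give $\|\vu\|_{H^2}+\|\mu\|_{H^2}\le C$. Since
$0\le\vt\le w$ and $\|w\|_V\le C$, the third one gives
\[
 \|w\|_{H^2}\le C(1+\|\vt\|_{L^\infty})\le C(1+\|w\|_{H^{3/2}})\le C\big(1+\|w\|_{H^2}^{1/2}\big).
\]
So $\|w\|_{H^2}\le C$. Then \eqref{beta}, \eqref{Fbound} and \eqref{CH2} give
$\|\fhi\|_{H^4}\le C$. By Remark~\ref{rem:sol}, these bounds hold at $t=3$.

\smallskip\noindent
$\bullet$ \textsc{The inverse temperature.}
We have $\|\log\vt\|_{L^1}\le2\vt_\Omega+(-\log\vt)_\Omega\le C$. So, by \eqref{entropy}, there is
$s\in(0,1)$ with $\|\log\vt(s)\|_V\le C$. We apply Trudinger's inequality \cite{Tr}, in the form
$\io e^v\le c\exp(c\|v\|_V^2)$ for $v\in V$, to $v=-2\log\vt(s)$. By the monotonicity in
Lemma~\ref{lem:phys}, we obtain $\|1/\vt(3)\|\le\|1/\vt(s)\|\le C$. Thus $S(3)\calX\subset\calB$
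for a suitable $C_0$.

\smallskip\noindent
$\bullet$ \textsc{Compactness.}
By Rellich's theorem, any sequence in $\calB$ has a subsequence along which
$(\vu_n,\fhi_n,K(\vt_n))$ converges in $H^{3/2}\times H^3\times H^{3/2}$. In particular
$\vt_n$ converges uniformly to some $\vt\ge0$. By Fatou's lemma $1/\vt\in H$, and by Vitali's
theorem $1/\vt_n\to1/\vt$ in $L^1$. Since $|\log x-\log y|\le|x-y|+|1/x-1/y|$, also
$\log\vt_n\to\log\vt$ in $L^1$. So the subsequence converges in $\calV^r$, and all the
conditions defining $\calB$ pass to the limit.
\end{proof}

\subsection{End of proof of Theorem \ref{thm:att}}

We conclude by the usual construction (see, e.g., \cite[Ch.~I]{Te}). Let $\calA$ be the set
of all limits in $\calV^r$ of sequences $S(t_n)z_n$ with $z_n\in\calX$ and $t_n\to\infty$.
It is a closed subset of $\calB$, hence compact. By Lemma~\ref{lem:abs}, every such sequence
has a limit point in $\calA$, and this is \eqref{attr}.

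To prove invariance, fix $t\ge0$. Suppose that $\zeta_n\to\zeta$ in $\calB$ and that
$S(t)\zeta_n\in\calB$. By \eqref{est2} and \eqref{lip}, $S(t)\zeta_n\to S(t)\zeta$ in $H$. Since
$\calB$ is compact, the convergence holds in $\calV^r$.

Now let $z=\lim S(t_n)z_n\in\calA$. Taking $\zeta_n=S(t_n)z_n$, we get
$S(t)z=\lim S(t+t_n)z_n\in\calA$. Taking instead $\zeta_n=S(t_n-t)z_n$, and passing to a
subsequence that converges to some $\zeta\in\calA$, we get $z=S(t)\zeta$. Hence
$S(t)\calA=\calA$. \qed

\end{document}
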